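\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\step}[1]{\par\medskip\noindent{\em #1}\ }
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\inte}{int}

\title[Generic Points for Horocycle Flows: A Short Proof]{The Generic Points for the Horocycle Flow on $\Z^d$--Covers: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sarig and Schapira characterized the generic points of the horocycle flow on a $\Z^d$--cover of a compact hyperbolic surface by the asymptotic cycles of their geodesic rays. We give a short proof of their theorem, starting from topological mixing and the basic properties of the Babillot--Ledrappier measures. One direction is an induction on scales based on the Cauchy--Schwarz inequality, and the other follows from it by a covering argument. The argument uses no coding, transfer operators or local limit theorems, and it recovers Sarig's measure classification instead of assuming it.
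\end{abstract}
\maketitle

\section{Introduction}

\subsection*{Generic Points}
Let $\phi^t$ be a continuous flow on a locally compact, second countable metric space $X$, and let $m$ be an infinite invariant Radon measure. One says that $x\in X$ is {\em generic} for $m$ when
$$
\frac{\int_0^T f(\phi^t x)\,dt}{\int_0^T f'(\phi^t x)\,dt}\xrightarrow[T\to\infty]{}\frac{\int f\,dm}{\int f'\,dm}
$$
for any two functions $f,f'\in C_c(X)$ whose integrals do not vanish. (For finite $m$ one asks for the convergence of the Birkhoff averages. This case will not arise here.) For a conservative ergodic measure, the ratio ergodic theorem shows that almost all points are generic, but it does not say which ones.

\subsection*{Horocycle Flows}
Let $M$ be a connected oriented hyperbolic surface. We write $g^s$ for the geodesic flow on $X:=T^1M$, and $h^t$ for the stable horocycle flow, whose orbits are the strong stable manifolds of $g^s$ traversed at unit speed.

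The distribution of individual horocycles was determined by Furstenberg \cite{F} for compact surfaces, and by Dani \& Smillie \cite{DS} in finite area. Burger \cite{Bu} and Schapira \cite{Sc2} treated two--sided averages on geometrically finite surfaces. The first result in infinite genus is the theorem of Sarig \& Schapira \cite{SS} on $\Z^d$--covers. Our aim is to give a simpler proof of that theorem.

\subsection*{$\Z^d$--Covers}
From now on $M$ is a connected regular cover of a compact oriented hyperbolic surface $M_0$, with deck group $\{D_a:a\in\Z^d\}\cong\Z^d$, $d\geq 1$. The deck group acts on $X$, with compact quotient $X_0:=T^1M_0$. Fix a precompact Borel fundamental domain $\widetilde M_0\subset X$. A partition of unity provides a smooth map
$$
\xi:X\to\R^d\quad\text{such that}\quad \xi\circ D_a=\xi+a\quad(a\in\Z^d).
$$
This map is proper and Lipschitz. The {\em asymptotic cycle} of $\om\in X$ is
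$$
\Xi(\om):=\lim_{s\to\infty}\frac{\xi(g^s\om)}{s},
$$
provided the limit exists, and $\mathfrak C\subset\R^d$ is the closed convex hull of all asymptotic cycles. The integer valued coordinate used in \cite{SS} differs from $\xi$ by a bounded function, so it leads to the same $\Xi$ and $\mathfrak C$.

\subsection*{Babillot--Ledrappier Measures}
The objects in the theorem are defined by the following two results of Babillot \& Ledrappier.
\begin{enumerate}
\item[(BL1)] For each homomorphism $\vf:\Z^d\to\R$, there is exactly one $h$--invariant Radon measure $m_\vf$ on $X$ such that $m_\vf(\widetilde M_0)=1$ and $m_\vf(D_aE)=e^{\vf(a)}m_\vf(E)$ for all $a$ and all Borel sets $E$. It is ergodic (\cite{BL}, Theorem 1.2).
\item[(BL2)] $\Xi$ exists and equals a constant $\Xi_\vf$ at $m_\vf$--almost every point. The map $\vf\mapsto\Xi_\vf$ is a homeomorphism from $\mathrm{Hom}(\Z^d,\R)$ onto $\inte(\mathfrak C)$ (\cite{BL}, Corollary 6.1, and \cite{BL1}, Proposition 1.1).
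\end{enumerate}
Both are really statements about the compact space $X_0$, to which the measure $e^{-\vf\circ\xi}m_\vf$ descends. In particular, the uniqueness in (BL1) is the uniqueness of a quasi--invariant measure with a prescribed Radon--Nikodym cocycle for the horocycle foliation of $X_0$. A geometric proof is given in \cite{Sc1}, Theorem 2.

\subsection*{Main Result}
\begin{thm}[Sarig \& Schapira]\label{main}
For $\om\in T^1M$, the following are equivalent:
\begin{enumerate}
\item $\om$ is generic for some ergodic $h$--invariant Radon measure $m$;
\item $\Xi(\om)$ exists and belongs to $\inte(\mathfrak C)$.
\end{enumerate}
When they hold, there are a unique homomorphism $\vf:\Z^d\to\R$ and a unique $c>0$ such that $\Xi(\om)=\Xi_\vf$ and $m=cm_\vf$.
\end{thm}

\subsection*{The Proof}
The proof in \cite{SS} takes place in the Bowen--Series coding. It obtains (2)$\Rightarrow$(1) from local limit asymptotics for horocycle integrals, found by the Fourier analytic methods of \cite{L,BL1,LS}. It obtains (1)$\Rightarrow$(2) from Sarig's classification of the ergodic invariant Radon measures \cite{Sa}, together with a separate construction of maps which exchange blocks of symbols. We know of no other proof. Later work on related problems also rests on spectral or local limit theory: see Castorrini \& Ravotti \cite{CR} for horocycle integrals in variable curvature, and Dolgopyat \& Sarig \cite{DoS} for generic points on the infinite staircase.

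Here we never find the asymptotics of a horocycle integral. Besides (BL1) and (BL2), we quote only the topological mixing of $g^s$ and the ratio ergodic theorem. Mixing implies that every long horocyclic arc $I$ contains a reduced copy of itself and a reduced copy of $D_aI$ (\S\ref{prep}). One application of the Cauchy--Schwarz inequality at each scale then compares integrals over $I$ and over $D_aI$, with a power saving in the error. The hypothesis on $\Xi$ gives a crude lower bound which dominates this error. So every limit of the normalized arcs transforms under the deck group like $m_\vf$, and (BL1) identifies it (\S\ref{direct}).

The converse is a consequence (\S\ref{converse}). If $\om$ is generic for $m_\vf$, then many geodesic rays issuing from its horocycle start out with average velocity near $\Xi_\vf$. To reach any other average velocity, even one on $\partial\mathfrak C$, they have to cross a small sphere around $\Xi_\vf$. At the scale of the crossing the horocycle is distributed according to the wrong measure, and a covering argument gives a contradiction. Thus $\partial\mathfrak C$, which is the main obstacle in \cite{SS}, needs no analysis.

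Several ingredients have precedents. Deducing a ratio limit theorem from an exponentially small error and a subexponential lower bound is the strategy of Chung \& Erd\H{o}s for random walks \cite{CE}; see \cite{GT} for ratio limit theorems in a dynamical setting. The quantity $\sum\sqrt{p_iq_i}$ in our induction is the Hellinger affinity, familiar from Kakutani's theorem \cite{K}, and gaining a fixed factor at each scale from two competing pieces recalls Dolgopyat's method \cite{Do}. The comparison of arcs which the geodesic flow brings close together is standard, see Ratner \cite{R} and Landesberg \& Lindenstrauss \cite{LL}. Our proof of Sarig's classification (lemma \ref{class}) adapts \S2 of \cite{LL}. The covering argument is the usual one for maximal inequalities on the line.

\subsection*{Notational Convention}
We write $m(f)$ for $\int f\,dm$. For positive quantities, $A=e^{\pm c}B$ stands for $|\ln(A/B)|\leq c$, and $A\asymp B$ says that $\ln(A/B)$ is bounded. Homomorphisms $\Z^d\to\R$ are extended linearly to $\R^d$. The norm on $\R^d$ is $\|v\|=\sum|v_i|$, and $S_k:=\{\pm ke_1,\ldots,\pm ke_d\}$, where $e_1,\ldots,e_d$ is the standard basis. A prime on a test function is not a derivative.

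\section{Preparations: Copies of Horocyclic Arcs}\label{prep}

\subsection*{Generalities}
Write $X=G/\Gamma$ with $G=\mathrm{PSL}(2,\R)$, and give $X$ the distance induced by a right invariant Riemannian metric on $G$. The deck transformations are isometries which commute with $G$. The flows $g^s$, $h^t$ and the unstable horocycle flow $u^r$ are one--parameter subgroups of $G$, and
\begin{equation}\label{comm}
g^sh^t=h^{te^{-s}}g^s,\qquad g^su^r=u^{re^{s}}g^s .
\end{equation}
The map $(q,r,t)\mapsto g^qu^rh^t$ is a diffeomorphism of $\R^3$ onto an open subset of $G$.

Since $\Gamma$ is a non-trivial normal subgroup of a cocompact lattice, its limit set is the whole circle. For such groups the geodesic flow is {\em topologically mixing} (Hedlund \cite{H}, see also \cite{Da}): if $U,V\subset X$ are open and non-empty, then $U\cap g^NV\neq\varnothing$ for all large $N$.

\subsection*{Arcs and Copies}
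An {\em arc} is an orbit segment $I=\{h^t\om:0\leq t\leq T\}$, $T>0$. Its length is $|I|:=T$, and we set $I(f):=\int_0^Tf(h^t\om)\,dt$. By (\ref{comm}), every arc has the form
$$
A_s(x):=\{g^{-s}h^tx:0\leq t\leq 1\},\qquad\text{with } s=\ln T,\ x=g^s\om .
$$

Call an arc $J$ an {\em $\e$--copy} of an arc $K$ if there is a diffeomorphism $\theta:K\to J$, with derivative $e^{\pm\e}$ with respect to length, such that each $z\in K$ can be written as
$$
z=g^qu^r\theta(z)\qquad\text{with } |q|\leq\e,\ |r|\leq \e/|K| .
$$
By (\ref{comm}), this relation is preserved when $g^s$ is applied to both arcs.

\begin{lem}\label{copy}
For all $\e,R>0$ there is an $N\geq 1$ with the following property. Suppose $s\geq N$ and $\dist(x,y)\leq R$, and cut $A_s(x)$ into five equal arcs. Then each of them contains an $\e$--copy of $g^NA_s(y)$.
\end{lem}

\begin{proof}
After applying $g^{s-N}$, we may assume that $s=N$. The arc to be copied is then $A_0(y)$, and the midpoint of the given fifth is $g^{-N}x'$ for some $x'\in A_0(x)$. After applying a deck transformation, we may assume that $x'$ and $y$ lie in a compact set which depends only on $R$.

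Cover this set by finitely many open balls of diameter less than $\eta$, and apply topological mixing to each pair of balls. If $N$ is large enough in terms of $\eta$ and $R$, we get a point $z$ with $\dist(z,x')<\eta$ and $\dist(g^{-N}z,y)<\eta$. Write $z=g^qu^rh^tx'$ with $q,r,t=O(\eta)$, and let $y':=h^{te^N}g^{-N}x'$. Then $g^{-N}z=g^qu^{re^{-N}}y'$. Hence $y=\gamma y'$ for some $\gamma\in G$ within $O(\eta)$ of the identity.

For small $\eta$ we can write $h^\tau\gamma=g^{q(\tau)}u^{r(\tau)}h^{t(\tau)}$ for all $\tau\in[0,1]$. As $\gamma$ tends to the identity, $(q(\tau),r(\tau),t(\tau))$ tends to $(0,0,\tau)$ in $C^1[0,1]$. So if $\eta$ is small enough in terms of $\e$, then $\theta(h^\tau y):=h^{t(\tau)}y'$ maps $A_0(y)$ onto an $\e$--copy. Along the horocycle, this copy is within $O(\eta)e^N+2$ of $g^{-N}x'$. This is less than $e^N/10$ when $\eta$ is small and $N$ is large.
\end{proof}

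Because the deck group is abelian, the function $x\mapsto\dist(x,D_ax)$ descends to $X_0$, and is bounded. Taking $y=x$ and $y=D_ax$ in the lemma, we obtain:
\begin{equation}\label{self}
\parbox{0.84\textwidth}{\em Given $a\in\Z^d$ and $\e>0$, there is an $N\geq1$ such that each fifth of any arc $I$ with $|I|\geq e^N$ contains an $\e$--copy of $g^NI$ and an $\e$--copy of $g^ND_aI$.}
\end{equation}

\subsection*{Tame Functions}
Call $f:X\to(0,\infty)$ {\em tame} if $\ln f$ is Lipschitz. For such $f$, a change of variables gives a constant $C_f$ such that
\begin{align}
J(f)&=e^{\pm C_f\e}K(f)&&\text{if $J$ is an $\e$--copy of $K$ and $|K|\geq 1$},\label{tame1}\\
(g^NI)(f)&=e^{\pm C_fN}I(f)&&\text{for all arcs $I$ and all $N\geq 0$}.\label{tame2}
\end{align}
Thus lemma \ref{copy} with $\e=1$ gives $A_s(x)(f)\geq e^{-C_f(1+N)}A_s(y)(f)$. Exchanging $x$ and $y$, we get a Harnack inequality: for tame $f$ and $R>0$,
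\begin{equation}\label{harnack}
A_s(x)(f)\asymp A_s(y)(f),\quad\text{uniformly for $\dist(x,y)\leq R$ and $s$ large.}
\end{equation}

\section{Proof that an Asymptotic Cycle in $\inte(\mathfrak C)$ Implies Genericity}\label{direct}

We prove this implication for arbitrary sequences of arcs, as this form is needed in \S\ref{converse}. It corresponds to Proposition 4.1 of \cite{SS}.

\begin{prop}\label{directprop}
Let $I_n=A_{s_n}(x_n)$, where $s_n\to\infty$ and $\xi(x_n)/s_n\to\Xi_\vf$. Then $I_n(f)/I_n(f')\to m_\vf(f)/m_\vf(f')$ for all $f,f'\in C_c(X)$ with $m_\vf(f')\neq0$.
\end{prop}

Taking $x_n=g^{s_n}\om$ shows that $\om$ is generic for $m_\vf$ whenever $\Xi(\om)=\Xi_\vf$.

Fix $\vf$. For a function $f$ on $X$ and $a\in\Z^d$, set
$$
f_a:=e^{\vf(a)}f\circ D_a .
$$
A Radon measure $m$ obeys the scaling rule in (BL1) iff $m(f_a)=m(f)$ for all $a$ and all $f\in C_c(X)$. We use two tame functions,
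$$
w:=e^{-\vf\circ\xi}\quad\text{and}\quad F:=we^{-\|\xi\|}.
$$
Note that $w_a=w$ and $F_a=we^{-\|\xi+a\|}\asymp F$. The proposition rests on two estimates.

\begin{lem}[Key Lemma]\label{key}
Suppose $f$ is tame, $f/w$ is bounded, $a\in\Z^d$ and $\lambda>1$. There are $C,c>0$ such that every arc $I$ with $|I|\geq1$ satisfies
$$
I(f)\leq\lambda I(f_a)+C|I|^{-c}\sqrt{I(f)I(w)} .
$$
\end{lem}

\begin{lem}\label{lower}
For the arcs in proposition \ref{directprop}, $I_n(w)/I_n(F)=e^{o(s_n)}$.
\end{lem}

We deduce the proposition first, and prove the lemmas afterwards.

\subsection*{Proof of Proposition \ref{directprop}}
Define measures $m_n$ by $m_n(f):=I_n(f)/I_n(F)$. Since $m_n(F)=1$ and $F>0$, they are uniformly bounded on compact sets. It is therefore enough to show that any vague subsequential limit $m$ is a positive multiple of $m_\vf$. We pass to such a subsequence, and check the three properties required by (BL1).

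\step{Step 1. $m(f_a)=m(f)$ for all $a\in\Z^d$ and $f\in C_c(X)$.}
First let $f$ be tame with $f\asymp F$. Then $m_n(f)$ and $m_n(f_a)$ are bounded. By the two lemmas, for each $\lambda>1$,
$$
m_n(f)\leq\lambda m_n(f_a)+e^{-cs_n+o(s_n)}.
$$
Hence $\limsup m_n(f-f_a)\leq0$. The same holds with $(f_a,-a)$ in place of $(f,a)$, so
\begin{equation}\label{almost}
m_n(f)-m_n(f_a)\longrightarrow0 .
\end{equation}
A smooth compactly supported $f$ is the difference of $f+BF$ and $BF$, and for a large constant $B$ both are tame and $\asymp F$. So (\ref{almost}) holds for such $f$ too, and the step follows by approximation.

\step{Step 2. $m\neq0$.}
Fix an integer $k$ with $e^k>2d$, and let $\Phi:=e^kF-\sum_{a\in S_k}F_a$. If some coordinate of $\xi(x)$ has absolute value at least $k$, then $F_a(x)=e^kF(x)$ for some $a\in S_k$, whence $\Phi(x)\leq0$. So the positive part $\Phi^+$ belongs to $C_c(X)$. By (\ref{almost}), $m_n(F_a)\to1$ for every $a$. Thus $m(\Phi^+)\geq\lim m_n(\Phi)=e^k-2d>0$.

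\step{Step 3. $m$ is $h$--invariant.}
Pass to a further subsequence along which each endpoint of $I_n$ either converges or tends to infinity. Fix $f\in C_c(X)$ and $t\in\R$. Choose $a$ so large that the compact set $\bigcup_{|\tau|\leq|t|}h^\tau(\supp f_a)$ misses the (at most two) limit points. For large $n$ it misses the endpoints of $I_n$, and then $I_n(f_a\circ h^t)=I_n(f_a)$. By step 1, $m(f\circ h^t)=m(f_a\circ h^t)=m(f_a)=m(f)$.
\hfill$\Box$

\subsection*{Proof of the Key Lemma}
Multiplying $f$ by a constant, we may assume that $f\leq w$. Let $L$ be the largest of the constants $C_f,C_{f_a},C_w$ in (\ref{tame1}) and (\ref{tame2}). Choose $\e>0$ with $e^{4L\e}\leq\sqrt\lambda$, and take $N$ from (\ref{self}). Set $\Phi:=f-\lambda f_a$.

\step{Step 1. Cutting an arc into five pieces.}
Suppose $|I|\geq e^N$, and let $K:=g^NI$. Choose an $\e$--copy $J_1$ of $K$ in the second fifth of $I$, and an $\e$--copy $J_2$ of $D_aK$ in the fourth. The rest of $I$ consists of three arcs $J_3,J_4,J_5$, each of length at least $|I|/5$. Define two probability vectors by
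$$
p_i:=\frac{J_i(f)}{I(f)},\qquad q_i:=\frac{J_i(w)}{I(w)}\qquad(1\leq i\leq5).
$$
For $i=1,2$ we have $|J_i|\geq e^{-N-\e}|I|$ and $q_i\geq e^{-L(N+\e)-|\vf(a)|}$. So there is a $\delta\in(0,e^{-N}]$, independent of $I$, such that
$$
|J_i|\geq\delta|I|\ \text{ for all }i,\qquad q_1,q_2\geq\delta .
$$
Moreover, by (\ref{tame1}) and the identity $w_a=w$,
\begin{equation}\label{match}
\frac{J_2(f)}{J_2(w)}\leq e^{2L\e}\frac{(D_aK)(f)}{(D_aK)(w)}=e^{2L\e}\frac{K(f_a)}{K(w)}\leq\sqrt\lambda\,\frac{J_1(f_a)}{J_1(w)} .
\end{equation}

\step{Step 2. Let $P:=\{i:J_i(\Phi)>0\}$. There is a $\kappa\in(0,1)$, independent of $I$, such that $\sum_{i\in P}\sqrt{p_iq_i}\leq\kappa$.}

If $1\notin P$, then the Cauchy--Schwarz inequality bounds the sum by $\sqrt{1-q_1}\leq\sqrt{1-\delta}$. If $1\in P$, then $J_1(f_a)<J_1(f)/\lambda$, and (\ref{match}) gives
$$
p_2/q_2\leq\lambda^{-1/2}\,p_1/q_1 .
$$
The pairs of probability vectors in $\R^5$ which satisfy this inequality and $q_1,q_2\geq\delta$ form a compact set, on which $p\neq q$. By the equality case of the Cauchy--Schwarz inequality, the maximum of $\sum_{i=1}^5\sqrt{p_iq_i}$ on this set is less than one. It depends only on $\delta$ and $\lambda$, so the step follows.

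\step{Step 3. For every integer $n\geq0$, if $|I|\geq\delta^{-n}$ then $I(\Phi)\leq\kappa^n\sqrt{I(f)I(w)}$.}

For $n=0$ this holds because $\Phi\leq f\leq w$. Assume it for $n$, and let $|I|\geq\delta^{-n-1}$. Then $|I|\geq e^N$, and the five pieces of $I$ have length at least $\delta^{-n}$. Therefore
$$
I(\Phi)\leq\sum_{i\in P}J_i(\Phi)\leq\kappa^n\sum_{i\in P}\sqrt{J_i(f)J_i(w)}
=\kappa^n\sqrt{I(f)I(w)}\sum_{i\in P}\sqrt{p_iq_i},
$$
and step 2 completes the induction.

\medskip
Taking the largest admissible $n$, we obtain the lemma with $C=1/\kappa$ and $c=\ln\kappa/\ln\delta$.
\hfill$\Box$

\subsection*{Proof of Lemma \ref{lower}}
The measure $w\,m_\vf$ is invariant under the deck group, so it descends to a finite measure on $X_0$. Let $\mu$ be its normalization to a probability measure. The displacement $\Delta_s:=\xi\circ g^s-\xi$ descends to $X_0$ as well. The functions $\Delta_s/s$ are uniformly bounded, and they tend to $\Xi_\vf$ $\mu$--almost everywhere by (BL2). Since also $\xi(x_n)/s_n\to\Xi_\vf$,
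\begin{equation}\label{lln}
\int_{X_0}\|\xi(x_n)-\Delta_{s_n}\|\,d\mu=o(s_n).
\end{equation}

Write $s=s_n$, and let $\Omega$ be the deck translate of $\widetilde M_0$ which contains $x_n$. Each set $\Omega_t:=g^{-s}h^t\Omega$ is again a fundamental domain. By (\ref{comm}) and the uniqueness in (BL1), $(g^{-s}h^t)_*m_\vf=c_sm_\vf$ for a constant $c_s>0$. For a tame function $f$, integrate (\ref{harnack}) over $y\in\Omega$:
$$
m_\vf(\Omega)\,I_n(f)\asymp\int_\Omega A_s(y)(f)\,dm_\vf(y)=e^sc_s\int_0^1\int_{\Omega_t}f\,dm_\vf\,dt ,
$$
uniformly for large $n$. Apply this to $F$ and to $w$, and divide. If $z\in\Omega_t$ and $0\leq t\leq1$, then $g^sz$ is at bounded distance from $x_n$, so $\xi(z)=\xi(x_n)-\Delta_s(z)+O(1)$. We obtain
$$
\frac{I_n(F)}{I_n(w)}\asymp\int_{X_0}e^{-\|\xi(x_n)-\Delta_{s_n}\|}\,d\mu .
$$
The right side is at most one. It is at least $e^{-o(s_n)}$, by Jensen's inequality and (\ref{lln}).
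\hfill$\Box$

\section{Proof that Genericity Implies an Asymptotic Cycle in $\inte(\mathfrak C)$}\label{converse}

What remains of theorem \ref{main} is the following statement.

\begin{prop}\label{converseprop}
If $\om$ is generic for an ergodic $h$--invariant Radon measure $m$, then $m=cm_\vf$ for some $c>0$ and some homomorphism $\vf$, and $\Xi(\om)=\Xi_\vf$.
\end{prop}

Its first assertion is a case of Sarig's classification.

\begin{lem}[Sarig \cite{Sa}]\label{class}
A non-zero ergodic $h$--invariant Radon measure on $X$ is proportional to $m_\vf$ for some $\vf$. In particular it is infinite.
\end{lem}

This lemma is quoted in \cite{SS}. It follows quickly from (\ref{self}), so we include a proof at the end of the section.

\subsection*{Proof of Proposition \ref{converseprop}}
By lemma \ref{class}, we may assume that $m=m_\vf$. Set $v_r(x):=\xi(g^rx)/r$. Let $B$ be any open ball centered at $\Xi_\vf$ whose closure lies in $\inte(\mathfrak C)$. It is enough to prove that the distance from $v_s(\om)$ to $B$ tends to zero.

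\step{Step 1. There are non-negative $f,f'\in C_c(X)$ and $r_0>0$ such that $m_\vf(f)=4m_\vf(f')>0$, and}
\begin{equation}\label{wrong}
J(f)\leq J(f')\quad\text{for any arc $J\ni x$ with $|J|=e^r$, $r\geq r_0$ and $v_r(x)\in\partial B$.}
\end{equation}

Take a non-negative $f\in C_c(X)$ which is positive on $\widetilde M_0$. Let $f':=\frac1{8d}\sum_{a\in S_k}f_a$, with $f_a=e^{\vf(a)}f\circ D_a$ as before. For every homomorphism $\psi$ we have $m_\psi(f)>0$ and
$$
\frac{m_\psi(f')}{m_\psi(f)}=\frac1{8d}\sum_{a\in S_k}e^{(\vf-\psi)(a)} .
$$
This equals $1/4$ when $\psi=\vf$. By (BL2), the homomorphisms $\psi$ with $\Xi_\psi\in\partial B$ are bounded away from $\vf$. Fix $k$ so large that the ratio is at least $2$ for all of them.

Suppose (\ref{wrong}) fails for every $r_0$. Then there are $r_n\to\infty$ and arcs $J_n=A_{r_n}(y_n)\ni x_n$ with $v_{r_n}(x_n)\in\partial B$ and $J_n(f')<J_n(f)$. Along a subsequence, $v_{r_n}(x_n)$ converges to some $\Xi_\psi\in\partial B$. So does $\xi(y_n)/r_n$, because $g^{r_n}x_n\in A_0(y_n)$. By proposition \ref{directprop}, $J_n(f')/J_n(f)$ then has a limit which is at least $2$, a contradiction.

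\step{Step 2. Use of genericity.}
By (BL2) and dominated convergence, there is an $r_1\geq r_0$ such that the open set $U:=\{x:v_{r_1}(x)\in B\}$ satisfies $\int_Uf\,dm_\vf>\frac12m_\vf(f)$. Choose $f''\in C_c(X)$ with $0\leq f''\leq f$, $\supp f''\subset U$, and
$$
m_\vf(f'')>\tfrac12m_\vf(f)=2m_\vf(f').
$$
Let $I:=\{h^t\om:0\leq t\leq e^s\}$. Since $\om$ is generic, for all large $s>r_1$,
\begin{equation}\label{gen}
I(f'')>2I(f').
\end{equation}

\step{Step 3. For such $s$, some $x\in I$ has $v_s(x)\in B$.}
Suppose not. For each $x\in I\cap\supp f''$, the continuous path $r\mapsto v_r(x)$ is inside $B$ at time $r_1$ and outside $B$ at time $s$. So it meets $\partial B$ at some time $r(x)\in(r_1,s]$. Choose a subarc $J_x\subset I$ of length $e^{r(x)}$ which is a neighborhood of $x$ in $I$.

Finitely many $J_x$ cover the compact set $I\cap\supp f''$. Let $\mathcal J$ be a minimal such cover. If three intervals have a common point, then one of them lies in the union of the other two. Hence no point belongs to more than two members of $\mathcal J$. By (\ref{wrong}),
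$$
I(f'')\leq\sum_{J\in\mathcal J}J(f)\leq\sum_{J\in\mathcal J}J(f')\leq2I(f'),
$$
which contradicts (\ref{gen}).

\medskip
Since $g^sI$ has length one, $v_s(\om)=v_s(x)+O(1/s)$ for all $x\in I$. So $v_s(\om)$ is within $O(1/s)$ of $B$, as required.
\hfill$\Box$

\subsection*{Proof of Lemma \ref{class}}
Let $m$ be the measure. We follow the scheme of \cite{LL}, \S2, with the matching arcs supplied by (\ref{self}).

Call $x$ {\em typical} for $m$ if the arcs $I_T:=\{h^tx:|t|\leq T\}$ satisfy $I_T(f')/I_T(f)\to m(f')/m(f)$ for all $f,f'\in C_c(X)$ with $m(f)\neq0$. By the ratio ergodic theorem, $m$--almost every point is typical. (With two--sided arcs this also holds when $m$ is dissipative, since $m$ is then carried by a single orbit.) A typical point determines $m$ up to a factor. If $x$ is typical for $m$ and $b=g^sD_a$, then $bx$ is typical for $b_*m$, by (\ref{comm}). Let
$$
H:=\{(s,a)\in\R\times\Z^d:(g^sD_a)_*m\text{ is proportional to }m\}.
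$$
This is a group. It is closed, because $s\mapsto(g^sD_a)_*m$ is vaguely continuous.

Fix $a\in\Z^d$ and $\e>0$, and take $N$ from (\ref{self}). Let $b$ be either $g^ND_a$ or $g^N$. Choose a compact set $E$ of typical points with $m(E)>0$. We claim that the compact set $E':=\bigcup_{|q|\leq\e}g^qbE$ has positive measure.

Let $f'\in C_c(X)$ be non-negative with $f'>1$ on $E'$. Choose $f\in C_c(X)$ with $1_E\leq f\leq1$, supported so close to $E$ that $f'>1$ on $\bigcup_{|q|\leq\e}g^qb(\supp f)$. Consider the arcs $I_T$ around a typical point. For large $T$, (\ref{self}) gives a map $\theta$ from $bI_T$ onto an $\e$--copy inside $I_T$. Its displacement along $u^r$ is $O(1/T)$. So for large $T$ we have $f'(\theta(by))\geq f(y)$ for all $y\in I_T$. The derivative of $\theta\circ b$ is at least $e^{-N-\e}$, whence $I_T(f')\geq e^{-N-\e}I_T(f)$. In the limit, $m(f')\geq e^{-N-\e}m(f)\geq e^{-N-\e}m(E)$. Taking the infimum over $f'$ proves the claim.

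Thus some point $g^qby$, with $y\in E$ and $|q|\leq\e$, is typical for $m$. It is also typical for $(g^qb)_*m$, so these two measures are proportional. The two choices of $b$ give $(N+q,a)\in H$ and $(N+q',0)\in H$, with $|q|,|q'|\leq\e$. Hence $(q-q',a)\in H$, and letting $\e\to0$ gives $(0,a)\in H$.

So $m\circ D_a=e^{\vf(a)}m$ for all $a$, where $\vf$ is necessarily a homomorphism. By (BL1), $m$ is proportional to $m_\vf$.
\hfill$\Box$

\medskip
Propositions \ref{directprop} and \ref{converseprop}, together with (BL2), give the equivalence in theorem \ref{main}. The homomorphism $\vf$ is unique because $\vf\mapsto\Xi_\vf$ is injective, and $c=m(\widetilde M_0)$. The theorem is proved.

\section{A Question}

Castorrini \& Ravotti \cite{CR} expect a characterization like theorem \ref{main} to hold when $M_0$ has variable negative curvature. We have not treated that case. Constant curvature entered our argument through the group structure in \S\ref{prep}, and especially through (\ref{comm}). The uniformly contracting parametrization of the stable foliation, due to Margulis and Marcus, restores the first relation in (\ref{comm}).

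\subsection*{Question:} {\em Does the proof above carry over to $\Z^d$--covers of compact surfaces of variable negative curvature?}

\end{document}
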